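\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
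\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Dsing}{DSing}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\DGCat}{DGCat}
\DeclareMathOperator{\cone}{cone}

\title[Gluing singularity categories of normal crossings surfaces]{A short proof of the gluing theorem for singularity categories of normal crossings surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal crossings surface with graph-like singular locus, cut out by a section of a line bundle on a smooth threefold. Pascaleff and Sibilla showed that the singularity category of $X$ is a homotopy limit of copies of $\MF(\bA^{3},xyz)$, glued by functors of an explicit kind. We give a short proof. Descent reduces to one cartesian square of Verdier quotients, and the gluing functors are determined by a Koszul complex on two elements. These two arguments replace the theory of $1$-affineness and the use of homological mirror symmetry. The proof works over every field of characteristic different from $2$, and we show that the statement can fail in characteristic $2$.
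\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $k$, a smooth separated threefold $Y$ of finite type over $k$, and a section $s$ of a line bundle $L$ on $Y$. We study the singularity category of the surface $X = s^{-1}(0)$, that is, the idempotent-completed DG quotient
\begin{equation}
  \Dsing(X) = \Coh(X)/\Perf(X).
\end{equation}

We suppose that $X$ has \emph{normal crossings}: at each closed point $p$ the complete local ring $\widehat{\cO}_{p}$ of $X$ is isomorphic to the quotient of $k(p)[[x,y,z]]$ by $z$, $yz$, or $xyz$. The irreducible components of $X$ are allowed to cross themselves. We also suppose that the reduced curve $S = \Sing(X)$ is \emph{graph-like} in the sense of \cite[Section 4]{PS22}. Thus each component of $S$ is either a $\bP^{1}$ containing exactly two triple points or an $\bA^{1}$ containing exactly one, and these points are $k$-rational. The triple points and the components are the vertices and the edges of a trivalent graph $G(X)$, in which the affine lines give noncompact edges.

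Let $J(G(X))$ be the category whose objects are the vertices and edges of this graph, and whose nonidentity arrows are one arrow $v \to e$ for each flag, that is, each incident pair $(v,e)$. Our purpose is to give a short proof of the following result.

\begin{theorem}[Pascaleff--Sibilla {\cite[Theorem 1.1]{PS22}}]
  \label{thm:main}
  Let $X$ be as above, with $\operatorname{char} k \neq 2$. Put $\cV = \MF(\bA^{3},xyz)$ and $\cE = \Coh^{(2)}(\bG_{m})$. Then
  \begin{equation}
    \Dsing(X) \simeq \holim\left(F : J(G(X)) \to \DGCat\right)
  \end{equation}
  for a diagram $F$ that takes the value $\cV$ at every vertex and $\cE$ at every edge, and in which every functor $F(v,e)$ is composed of functors of the following kinds:
  \begin{enumerate}
  \item[(a)] restrictions to open subsets,
  \item[(b)] Kn\"orrer equivalences,
  \item[(c)] shifts,
  \item[(d)] equivalences coming from automorphisms of $(\bA^{3},xyz)$ or of $\bG_{m}$,
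  \item[(e)] the autoequivalences $\phi_{n}$ of $\cE$, for $n \in \Z$.
  \end{enumerate}
\end{theorem}

Here the $2$-periodic folding $\Coh^{(2)}(\bG_{m})$ is the category of perfect DG modules over
\begin{equation}
  \Lambda = k[x^{\pm 1},u^{\pm 1}], \qquad \deg x = 0,\quad \deg u = 2.
\end{equation}
A graded $k$-algebra automorphism $\psi$ of $\Lambda$ acts on $\cE$ by extension of scalars, written $\psi_{*}$. The functor $\phi_{n}$ is the one attached to $x \mapsto x$, $u \mapsto x^{n}u$.

The statement in \cite{PS22} does not mention the characteristic, but the results of \cite{gaitsgory,PS21} on which it rests are set in characteristic zero. Some restriction is needed: Example \ref{ex:char-two} is a counterexample in characteristic $2$.

\subsection{Earlier work}
The case where $L$ is trivial was treated in \cite{PS21}. The only previous proof of the general case known to us is that of \cite{PS22}. It develops twisted matrix factorizations in derived algebraic geometry, and deduces descent from the theory of ind-coherent sheaves and Gaitsgory's $1$-affineness theorem \cite{gaitsgory}. (A variant replaces $1$-affineness by a recollement of Krause.) It identifies the local pieces by Orlov's theorem on formal completions \cite{orlov-completion} and a normal form from \cite[Section 5]{PS21}. Finally it controls the gluing by classifying the autoequivalences and $2$-periodic structures of $\cV$ and $\cE$. This last step passes to Fukaya categories of surfaces, using mirror symmetry for punctured spheres \cite{AAEKO} and the classification of objects by Haiden--Katzarkov--Kontsevich \cite{HKK}.

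We keep the geometric plan of Pascaleff and Sibilla, which is to cover $S$ by the stars of the vertices and to compare formal neighborhoods with the standard one. The formula for the twists in Section \ref{sec:twists} is also theirs. The role of the shift in Kn\"orrer periodicity was pointed out by Segal \cite{segal}.

\subsection{Techniques: one cartesian square and one Koszul complex}
The simplification comes from two observations. First, a limit over $J(G(X))$ is a single fiber product, and two parallel sides of the corresponding square are quotients by the same category, that of objects supported at the triple points. Descent therefore follows from a standard excision argument for small categories, of the kind that goes back to Thomason--Trobaugh \cite{TT}; see \cite{tamme} for a modern account of such squares.

Second, the only thing left to know about the gluing is the list of autoequivalences of $\cE$. Since $\Lambda$ has two variables and is concentrated in even degrees, the familiar parity argument for formality gives this list in a few lines. We never need the autoequivalences of $\cV$, nor any twisted $2$-periodic structure.

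Section \ref{sec:background} recalls the general facts about singularity categories that we use. Section \ref{sec:descent} proves descent. In Section \ref{sec:local} we prove the normal form, find the autoequivalences of $\cE$, and deduce Theorem \ref{thm:main}. No result of \cite{PS21,PS22} is assumed. Section \ref{sec:complements}, which is not needed for the theorem, computes the twists and discusses the hypotheses.

\section{Singularity categories and supports}
\label{sec:background}

We write $\DGCat$ for the $\infty$-category of small $k$-linear DG categories up to Morita equivalence. Categories are taken pretriangulated and idempotent complete; in particular $\cC/\cK$ denotes the idempotent completion of the DG quotient. Morphism complexes are denoted by $\hom$, and $\Hom = H^{0}\hom$.

\subsection{Localization and formal completion}
Let $W$ be a separated Noetherian $k$-scheme of finite dimension, with closed singular locus, on which every coherent sheaf is a quotient of a vector bundle. These conditions hold for locally closed subschemes of $Y$, and for the affine schemes that appear below. For $Z \subset W$ closed, let $\coh_{Z}(W)$ be the abelian category of coherent sheaves supported on $Z$, and let $\Dsing_{Z}(W)$ be the thick subcategory of $\Dsing(W)$ that they generate.

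\begin{theorem}[Orlov, Chen]
  \label{thm:orlov}
  Let $W$ and $Z$ be as above.
  \begin{enumerate}
  \item \cite[Lemmas 2.1, 2.4, 2.6]{orlov-completion} Let $\cP \subset D^{b}(\coh_{Z}(W))$ consist of the objects $M$ such that, for each object $N$, one has $\Hom(M,N[i]) = 0$ for all but finitely many $i$. The natural functor $D^{b}(\coh_{Z}(W))/\cP \to \Dsing_{Z}(W)$ is an equivalence.
  \item \cite[Theorem 1.3]{chen} Restriction induces an equivalence
  \[
    \Dsing(W)/\Dsing_{Z}(W) \simeq \Dsing(W \setminus Z).
  \]
  In particular $\Dsing_{Z}(W) = \Dsing(W)$ if $Z \supset \Sing(W)$ \cite[Proposition 2.7]{orlov-completion}.
  \end{enumerate}
\end{theorem}

The references deal with triangulated categories. The functors in question are DG functors, induced by exact functors of abelian categories, and equivalences are detected on homotopy categories. So the statements hold in $\DGCat$.

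For an open subset $U \subset \Sing(W)$, put
\begin{equation}
  W_{U} = W \setminus (\Sing(W) \setminus U), \qquad \cD_{W}(U) = \Dsing(W_{U}) = \Dsing_{U}(W_{U}).
\end{equation}
With the restriction functors, $\cD_{W}$ is a presheaf of DG categories on $\Sing(W)$.

\begin{corollary}
  \label{cor:supports}
  The following hold.
  \begin{enumerate}
  \item For disjoint closed sets $Z$ and $Z'$, we have $\Dsing_{Z \sqcup Z'}(W) = \Dsing_{Z}(W) \times \Dsing_{Z'}(W)$. In particular the two factors are mutually orthogonal in $\Dsing(W)$.
  \item If $W' \subset W$ is open and contains $Z$, then $\Dsing_{Z}(W) \to \Dsing_{Z}(W')$ is an equivalence.
  \item The presheaf $\cD_{W}$ takes finite disjoint unions to products.
  \item An isomorphism between the formal completions of two such schemes $W$ and $W'$ along their singular loci induces an equivalence of presheaves $\cD_{W} \simeq \cD_{W'}$.
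  \end{enumerate}
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:orlov}(1), the category $\Dsing_{Z}(W)$ is built from the abelian category $\coh_{Z}(W)$ alone. The latter is the union of the categories of coherent sheaves on the infinitesimal neighborhoods of $Z$, and this description commutes with restriction to open sets. This gives (1), (2) and (4). Part (3) follows by applying (1) and (2) to $W_{U}$.
\end{proof}

\subsection{The standard model}
\label{sec:standard}
Let $H = \{xyz = 0\} \subset \bA^{3}$. Taking the cokernel of a matrix factorization gives an equivalence $\cV \simeq \Dsing(H)$. The same is true over every affine open subset of $\bA^{3}$, compatibly with restriction. This is \cite[Theorem 3.9]{orlov-d-branes}; see \cite[Section 2]{BRTV} for the DG version.

The category $\MF(\{x \neq 0\},xyz)$ is linear over $\Lambda$. Let $K$ be the factorization $(y,xz)$, whose cokernel is the structure sheaf of the branch $\{y = 0\}$. Kn\"orrer periodicity \cite{knorrer} is the equivalence
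\begin{equation}
  \label{eq:knorrer}
  \hom(K,-) : \MF(\{x \neq 0\},xyz) \longrightarrow \cE, \qquad K \mapsto \Lambda.
\end{equation}
Indeed $H^{*}\hom(K,K) = \Lambda[y,z]/(y,xz) = \Lambda$. Moreover $K$ split-generates by Theorem \ref{thm:orlov}(2), because the cone of $z : K \to K$ is the structure sheaf of the singular locus, which is a smooth affine curve.

The other branch $\{z=0\}$ gives the factorization $(z,xy) \cong K[1]$, and hence a second Kn\"orrer equivalence, which differs from the first by a shift. Permuting the coordinates gives the Kn\"orrer equivalences along the other two axes.

\section{Descent over the graph}
\label{sec:descent}

\subsection{A criterion for cartesian squares}
We first prove the excision statement that we need.

\begin{lemma}
  \label{lem:square}
  Let $f : \cC \to \cC'$ be a functor in $\DGCat$ that restricts to an equivalence $\cK \to \cK'$ of thick subcategories. Suppose that $\hom(M,N) \to \hom(fM,fN)$ is a quasi-isomorphism whenever $M$ or $N$ lies in $\cK$. Then the following square is cartesian:
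  \[
    \xymatrix{
      \cC \ar[r]^-{q} \ar[d]_-{f} & \cC/\cK \ar[d]^-{\bar f} \\
      \cC' \ar[r]^-{q'} & \cC'/\cK'.
    }
  \]
\end{lemma}

\begin{proof}
  Let $\rho$ be the functor from $\cC$ to the fiber product. By the construction of the DG quotient \cite[Section 3]{drinfeld}, the fiber of $\hom(M,N) \to \hom(qM,qN)$ is the bar complex
  \[
    \hom(-,N) \otimes^{\mathbf{L}}_{\cK} \hom(M,-).
  \]
  By hypothesis $f$ maps it quasi-isomorphically to the corresponding complex for $fM$, $fN$ and $\cK'$. So the square of morphism complexes is cartesian, and $\rho$ is fully faithful. As $\cC$ is idempotent complete, the essential image of $\rho$ is thick.

  An object of the fiber product is a triple $P = (M',N,\theta)$ with $\theta : q'M' \simeq \bar f N$. It suffices to show that $P \oplus P[1]$ is in the image. The object $N$ is the image of an idempotent $\pi$ of the Verdier quotient, so $N \oplus N[1] \simeq \cone(1-\pi)$ comes from $\cC$. We may therefore assume that $N = qM$.

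  Now represent $\theta : q'M' \simeq q'fM$ by a roof $M' \xleftarrow{a} M'' \xrightarrow{b} fM$. Both $a$ and $b$ become invertible in the quotient, so their cones lie in $\cK'$. In the fiber product we get morphisms
  \[
    P \xleftarrow{\ (a,\id)\ } (M'',qM,q'b) \xrightarrow{\ (b,\id)\ } \rho(M).
  \]
  Their cones have the form $(A,0,0)$ with $A \in \cK'$, and so belong to $\rho(\cK)$. Hence $P$ is in the image of $\rho$.
\end{proof}

\subsection{The descent diagram}
Write $\cD = \cD_{X}$, and let $T \subset S$ be the set of triple points. For a vertex $v$, the \emph{star} $S_{v}$ is the union of the three components of $S$ through $v$, with the other triple points removed. For an edge $e$, let $S_{e} \cong \bG_{m}$ be the corresponding component with its triple points removed. These are open subsets of $S$, and $j \mapsto \cD(S_{j})$ is a diagram indexed by $J(G(X))$.

\begin{proposition}
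  \label{prop:descent}
  Restriction induces an equivalence $\Dsing(X) \simeq \holim_{j} \cD(S_{j})$.
\end{proposition}

\begin{proof}
  No two nonidentity arrows of $J(G(X))$ are composable, so the limit is the fiber product of $\prod_{v}\cD(S_{v})$ and $\prod_{e}\cD(S_{e})$ over $\prod_{(v,e)}\cD(S_{e})$. By Corollary \ref{cor:supports}(3), we must show that the square of restrictions
  \[
    \xymatrix{
      \cD(S) \ar[r] \ar[d]_-{f} & \cD(S \setminus T) \ar[d] \\
      \prod_{v} \cD(S_{v}) \ar[r] & \prod_{v} \cD(S_{v} \setminus \{v\})
    }
  \]
  is cartesian. By Theorem \ref{thm:orlov}(2), the rows are the quotients by
  \[
    \cK = \Dsing_{T}(X) = \prod_{v} \Dsing_{\{v\}}(X) \qquad\text{and}\qquad \cK' = \prod_{v} \Dsing_{\{v\}}(X_{S_{v}}).
  \]
  An object $M \in \Dsing_{\{v\}}(X)$ restricts to zero on every star other than $S_{v}$. So $f : \cK \to \cK'$ is an equivalence, by Corollary \ref{cor:supports}(2). The restriction $\cD(S) \to \cD(S_{v})$ is the quotient by $\Dsing_{S \setminus S_{v}}(X)$, and $M$ is orthogonal to this subcategory on both sides, by Corollary \ref{cor:supports}(1). Hence $f$ preserves the morphism complexes into and out of $M$, and Lemma \ref{lem:square} applies.
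\end{proof}

\section{The local models and their gluing}
\label{sec:local}

\subsection{Coordinates along a star}
The following normal form is the one that \cite{PS22} takes from \cite[Section 5]{PS21}. To prove it, we show that each of the three sheets of $X$ along a star has an equation, and that any three such equations are coordinates.

\begin{proposition}
  \label{prop:coordinates}
  For each vertex $v$, the formal completion of $X_{S_{v}}$ along $S_{v}$ is isomorphic over $k$ to the formal completion of $H$ along the coordinate axes.
\end{proposition}

\begin{proof}
  The star is a union of three affine lines $C_{1},C_{2},C_{3}$. It is affine, and by the local form of $X$ at $v$, a function on it is a triple of functions on the $C_{i}$ that agree at $v$. Every line bundle on $S_{v}$ is trivial: take a frame on each line, and rescale the frames to agree at $v$.

  Since $S_{v}$ is affine, the completion is $\Spf B$, where $B$ is Noetherian and complete with respect to an ideal $I$ with $B/I = \cO(S_{v})$. The maximal ideals of $B$ are the closed points $p \in S_{v}$, and the completion of $B$ at $p$ is $\widehat{\cO}_{p}$. Equalities of ideals and local freeness of finite modules may therefore be checked over the rings $\widehat{\cO}_{p}$. In the local models, $I\widehat{\cO}_{p}$ is $(y,z)$ or $(xy,yz,zx)$.

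  \smallskip
  \emph{Step 1: there are three sheets.} Let $\nu : \widetilde{X} \to X$ be the normalization. For varieties, normalization commutes with completion. So over $\widehat{\cO}_{p}$ the scheme $\widetilde{X}$ is the disjoint union of the branches of $X$ at $p$. It follows that the closure of $\nu^{-1}(C_{i} \setminus \{v\})$ is an \'etale double cover of $C_{i}$, with split fiber over $v$. As $\operatorname{char} k \neq 2$, this cover is given by the square root of a unit on $\bA^{1}$. The unit is a constant, and it is a square because the fiber splits. So the cover is trivial.

  Thus $\nu^{-1}(S_{v})$ consists of six lines, which meet in pairs at the three points over $v$ and nowhere else. It has three connected components $Z_{1},Z_{2},Z_{3}$, where $Z_{i}$ maps bijectively onto the union of the two lines other than $C_{i}$.

  \smallskip
  \emph{Step 2: each sheet has an equation.} The completion of $\nu_{*}\cO_{\widetilde{X}}$ along $S_{v}$ is given by a finite $B$-algebra $N$, with $\Spec N/IN = \nu^{-1}(S_{v})$. Since $N$ is $I$-adically complete, idempotents lift, and $N = N_{1} \times N_{2} \times N_{3}$ with $N_{i}$ corresponding to $Z_{i}$. Let $J_{i} = \ker(B \to N_{i})$.

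  By flatness, $J_{i}\widehat{\cO}_{p}$ is the unit ideal if $p \in C_{i} \setminus \{v\}$. Otherwise it is the ideal of the branch picked out by $Z_{i}$. In either case it is principal, with annihilator contained in $I\widehat{\cO}_{p}$. Hence $J_{i}/IJ_{i}$ is a line bundle on $S_{v}$. This line bundle is trivial, so Nakayama's lemma gives $J_{i} = (x_{i})$ for some $x_{i} \in B$.

  \smallskip
  \emph{Step 3: the equations are coordinates.} The description of the ideals $J_{i}\widehat{\cO}_{p}$ shows that
  \[
    x_{1}x_{2}x_{3} = 0, \qquad I = (x_{1}x_{2},\,x_{2}x_{3},\,x_{3}x_{1}).
  \]
  So we have a homomorphism $\widehat{A} \to B$, where $\widehat{A}$ is the completion of $k[x_{1},x_{2},x_{3}]/(x_{1}x_{2}x_{3})$ along the axes, and the ideal of the axes generates $I$.

  The function $x_{i}$ vanishes on the two lines other than $C_{i}$. On $C_{i}$ it has a simple zero at $v$ and no other zero, so it is a linear coordinate there. Thus $S_{v}$ maps isomorphically onto the axes, and $\widehat{A} \to B$ is surjective by completeness. At each maximal ideal, the map of complete local rings is then a surjection between abstractly isomorphic Noetherian rings, and so is injective. Therefore $\widehat{A} \cong B$.
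\end{proof}

\subsection{Autoequivalences of the edge category}
We now give an algebraic proof of the part of \cite[Proposition 4.11]{PS22} that the theorem requires.

\begin{lemma}
  \label{lem:koszul}
  Let $\Phi$ be an autoequivalence of $\cE$ with $\Phi(\Lambda) \simeq \Lambda$, and let $\psi$ be the automorphism that it induces on $H^{*}\hom(\Lambda,\Lambda) = \Lambda$. Then $\Phi \simeq \psi_{*}$.
\end{lemma}

\begin{proof}
  Functors in $\DGCat$ are given by bimodules \cite{toen}, so $\Phi \simeq - \otimes^{\mathbf{L}}_{\Lambda} M$ for a DG module $M$ over $\Lambda \otimes_{k} \Lambda$. By hypothesis $H^{*}M \cong (\Lambda \otimes_{k} \Lambda)/(a,b)$, where
  \[
    a = x \otimes 1 - 1 \otimes \psi(x), \qquad b = u \otimes 1 - 1 \otimes \psi(u).
  \]
  This quotient is the bimodule that defines $\psi_{*}$. The sequence $(a,b)$ is regular, so the quotient is resolved by the Koszul complex of $(a,b)$.

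  Choose a cocycle $m \in M^{0}$ representing $1$, and elements $m_{a},m_{b}$ with $dm_{a} = am$ and $dm_{b} = bm$. Then $am_{b} - bm_{a}$ is a cocycle of degree $1$. Since $H^{1}M = 0$, it equals $dm_{ab}$ for some $m_{ab}$. The four elements $m,m_{a},m_{b},m_{ab}$ define a map of DG modules from the Koszul complex to $M$. It sends $1$ to $m$, so it is a quasi-isomorphism.
\end{proof}

\begin{proposition}
  \label{prop:edge}
  Every autoequivalence of $\cE$ is a composition of shifts, equivalences coming from automorphisms of $\bG_{m}$, and functors $\phi_{n}$.
\end{proposition}

\begin{proof}
  A DG module over $\Lambda$ is a $2$-periodic complex over the principal ideal domain $k[x^{\pm 1}]$, so it is quasi-isomorphic to its cohomology. Every object of $\cE$ is thus a finite direct sum of shifts of $\Lambda$ and of modules $\Lambda/(g)$ with $0 \neq g \in k[x^{\pm 1}]$. For the latter, the endomorphism ring in degree zero is finite-dimensional.

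  If $\Phi$ is an autoequivalence, then $\Hom(\Phi\Lambda,\Phi\Lambda) \cong k[x^{\pm 1}]$ is infinite-dimensional and has no nontrivial idempotents. So $\Phi(\Lambda)$ is a shift of $\Lambda$. By Lemma \ref{lem:koszul}, $\Phi$ is a shift of $\psi_{*}$ for some graded automorphism $\psi$ of $\Lambda$.

  The homogeneous units of $\Lambda$ are the monomials, so $\psi(x) = \alpha x^{\pm 1}$ and $\psi(u) = \beta x^{n}u$ with $\alpha,\beta \in k^{\times}$ and $n \in \Z$. After composing with an automorphism of $\bG_{m}$, we may assume that $\psi(x) = x$. Let $\tau$ be given by $\tau(x) = \beta x$ and $\tau(u) = u$. Then $\tau\phi_{1}\tau^{-1}$ fixes $x$ and sends $u$ to $\beta xu$, so $\psi = \tau\phi_{1}\tau^{-1}\phi_{n-1}$.
\end{proof}

\subsection{Assembling the diagram}
\label{sec:assembly}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  For each vertex $v$, choose coordinates as in Proposition \ref{prop:coordinates}. By Corollary \ref{cor:supports}(4), they identify the restriction of the presheaf $\cD$ to $S_{v}$ with $\cD_{H}$. In particular $\cD(S_{v}) \simeq \cV$. For each flag $(v,e)$, choose one of the two Kn\"orrer equivalences along the corresponding axis. This gives an equivalence $g_{v,e} : \cD(S_{e}) \to \cE$. Under these identifications, the functor $\cD(S_{v}) \to \cD(S_{e})$ becomes a functor $R_{v,e} : \cV \to \cE$, which is restriction to the complement of a coordinate plane followed by Kn\"orrer periodicity.

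  For each edge $e$, pick an end $v$ and identify $\cD(S_{e})$ with $\cE$ by means of $g_{v,e}$. The functor at the flag $(v,e)$ is then $F(v,e) = R_{v,e}$. If $e$ has a second end $v'$, the functor there is
  \begin{equation}
    \label{eq:transition}
    F(v',e) = \Phi_{e} \circ R_{v',e}, \qquad \Phi_{e} = g_{v,e} \circ g_{v',e}^{-1}.
  \end{equation}
  By Proposition \ref{prop:edge}, the autoequivalence $\Phi_{e}$ is composed of functors of kinds (c), (d) and (e).

  Since $J(G(X))$ has no composable nonidentity arrows, there are no further compatibilities to check, and $F$ is equivalent to the diagram $j \mapsto \cD(S_{j})$. Its limit is $\Dsing(X)$ by Proposition \ref{prop:descent}.
\end{proof}

\section{The twists and the hypotheses}
\label{sec:complements}

\subsection{Computation of the transition functors}
\label{sec:twists}
Lemma \ref{lem:koszul} also recovers the finer description of the diagram given in \cite[Section 4.4]{PS22}. Fix a compact edge $e$ with ends $v,v'$, and let $C \cong \bP^{1}$ be the corresponding curve. Name the coordinates $(x,y,z)$ at $v$ and $(x',y',z')$ at $v'$ so that $C$ is the first axis in each system, and so that the chosen Kn\"orrer equivalences belong to the branches $\{y=0\}$ and $\{y'=0\}$.

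\begin{lemma}
  \label{lem:twist}
  Suppose that these two branches coincide along $S_{e}$. Then $\Phi_{e} \simeq \psi_{*}$, where
  \begin{equation}
    \label{eq:twist}
    \psi(x) = \alpha x^{-1}, \qquad \psi(u) = \beta x^{n}u, \qquad \alpha,\beta \in k^{\times}, \quad n = \deg(L|_{C}).
  \end{equation}
\end{lemma}

\begin{proof}
  The ring of formal functions along $S_{e}$ is $B_{e} = k[x^{\pm 1}][[y,z]]/(yz)$. We have $(y') = (y)$ and $(z') = (z)$, so $y' = ay$ and $z' = bz$. Here $a$ and $b$ are units, because the annihilators of $y$ and $z$ lie in the Jacobson radical.

  Identify $\cD(S_{e})$ with $\Dsing(\Spec B_{e})$ by Corollary \ref{cor:supports}(4). For either system of coordinates, the resulting equivalence from the standard model to $\Dsing(\Spec B_{e})$ is flat base change, since the two functors agree on sheaves supported on the singular locus. Hence both $g_{v,e}^{-1}$ and $g_{v',e}^{-1}$ send $\Lambda$ to $K = B_{e}/(y)$. They send $x$ to multiplication by $x$ and by $x'$ respectively. Up to a common sign, they send $u$ to the classes of the two rows of the commutative diagram
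  \[
    \xymatrix{
      0 \ar[r] & K \ar[r]^-{xz} \ar[d]_-{x/(abx')} & B_{e} \ar[r]^-{y} \ar[d]^-{1/a} & B_{e} \ar[r] \ar@{=}[d] & K \ar[r] \ar@{=}[d] & 0 \\
      0 \ar[r] & K \ar[r]^-{x'z'} & B_{e} \ar[r]^-{y'} & B_{e} \ar[r] & K \ar[r] & 0.
    }
  \]
  The elements $y$ and $z$ act on $K$ by zero in the singularity category. So Lemma \ref{lem:koszul} gives $\Phi_{e} \simeq \psi_{*}$ with
  \[
    \psi(x) = x'|_{S_{e}}, \qquad \psi(u) = \frac{x}{abx'}\Big|_{S_{e}} \cdot u.
  \]

  On $C$, the coordinate $x$ has its zero at $v$ and its pole at $v'$, and the reverse is true of $x'$. So $x'|_{S_{e}} = \alpha x^{-1}$. Let $E = \cI_{C}/\cI_{C}^{2}$ be the conormal bundle of $C$, which is the same in $X$ as in $Y$. Then $y \wedge z$ is a frame of $\det E$ away from $v'$, and $y' \wedge z' = ab\, y \wedge z$ is a frame away from $v$. Thus $ab|_{S_{e}}$ is a constant multiple of $x^{\deg E}$, and $\psi(u) = \beta x^{n}u$ with $n = 2 - \deg E$.

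  Finally, $s$ vanishes to second order along $C$, and the discriminant of its quadratic part is a section of $(L|_{C} \otimes \det E)^{\otimes 2}$. By the local forms $yz$ and $xyz$, it has double zeros at $v$ and $v'$ and no other zeros. Hence $\deg(L|_{C}) + \deg E = 2$.
\end{proof}

\begin{theorem}
  \label{thm:precise}
  For every compact edge $e$, the transition functor \eqref{eq:transition} is $\psi_{*}$ or $\psi_{*}[1]$, with $\psi$ as in \eqref{eq:twist}. The shift occurs when the Kn\"orrer equivalences at the two ends belong to different branches. If the dual intersection complex of $X$ is orientable, the choices can be made so that the shift occurs on every compact edge.
\end{theorem}

\begin{proof}
  Changing the branch at one end changes $\Phi_{e}$ by a shift (Section \ref{sec:standard}), so the first two assertions follow from Lemma \ref{lem:twist}. In the dual complex, a flag $(v,e)$ is a triangle together with one of its sides, and the two ends of that side are the two branches along $e$. An orientation of the triangle directs the side, and we choose the branch at its initial end. In an oriented complex, adjacent triangles direct their common side oppositely, so they choose different branches.
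\end{proof}

\subsection{The ambient threefold and the ground field}

\begin{remark}
  The threefold $Y$ entered the proof of Theorem \ref{thm:main} only to ensure that coherent sheaves on $X$ are quotients of vector bundles. By a theorem of Gross \cite{gross}, this holds on every separated surface of finite type over a field. So the proof applies to normal crossings surfaces with graph-like singular locus that have no given embedding. The exponent in \eqref{eq:twist} is then $n = 2 - \deg(\cI_{C}/\cI_{C}^{2})$.
\end{remark}

The characteristic was used only to trivialize the double covers in Step 1 of Proposition \ref{prop:coordinates}. Along a compact edge, the cover extends to an \'etale cover of $\bP^{1}$ with a split fiber, so it is trivial in any characteristic. It is also trivial when the components of $X$ are smooth. Theorem \ref{thm:main} therefore holds in characteristic $2$ as well if $X$ is proper or has simple normal crossings. In general it does not.

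\begin{example}
  \label{ex:char-two}
  Let $k$ be algebraically closed of characteristic $2$, and let
  \[
    X = \{x(y^{2} + yz + xz^{2}) = 0\} \subset \bA^{3}.
  \]
  On the \'etale cover $t^{2} + t = x$ the equation becomes $x(y+tz)(y+(t+1)z)$, so $X$ has normal crossings. Its singular locus consists of three lines through the origin. The category $J(G(X))$ has the vertex as an initial object, so Theorem \ref{thm:main} would give $\Dsing(X) \simeq \cV$.

  Call an object $M$ \emph{rigid} if $\Hom(M,M[1]) = 0$. The structure sheaves of the three coordinate planes are rigid in $\cV$, as one sees from their periodic resolutions. They split-generate $\cV$, because the structure sheaves of the axes are cones of maps between them. We show that rigid objects do not split-generate $\Dsing(X)$. Recall that over a Gorenstein ring, morphisms in the singularity category are computed by maps of maximal Cohen--Macaulay modules, modulo those that factor through projectives \cite[Section 1]{orlov-d-branes}. In particular they commute with localization.

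  Let $(Q,\fm,\kappa)$ be the local ring of $X$ at the generic point of the $x$-axis. Its normalization is $\widetilde{Q} = k(t)[z]_{(z)}$, where $y = tz$, and we have $\fm = z\widetilde{Q}$ and $\widetilde{Q}/Q \cong \kappa$. In $\Dsing(\Spec Q)$ this gives
  \[
    \kappa \simeq \widetilde{Q} \simeq \fm \simeq \kappa[-1],
  \]
  and the endomorphism ring of this object is the field $\widetilde{Q}/\fm = k(t)$. The finite direct sums of copies of $\kappa$ therefore form a thick subcategory, which is the whole category by Theorem \ref{thm:orlov}(2). So $\Dsing(\Spec Q)$ has no nonzero rigid object. Every rigid object of $\Dsing(X)$ thus vanishes over $Q$, whereas the structure sheaf of the $x$-axis does not.
\end{example}

\end{document}
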